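\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Ground states with Coulomb potential and point interaction]
{Planar NLS ground states with attractive Coulomb potential and point interaction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

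\begin{abstract}
Boni and Gallone proved that the focusing, $L^2$-subcritical nonlinear Schr\"odinger equation in the plane, with an attractive Coulomb potential and a point interaction, has ground states of every mass. They also proved that all ground states are logarithmically singular and, up to a phase, positive, radial and decreasing. We give a short proof of this theorem and of its counterpart for minimizers of the action. The main observation is that, if the Green's function is taken at a large enough spectral parameter, rearranging the regular part of a state of negative energy and then restoring the mass does not raise the energy. This yields both existence and symmetry.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ground states of the planar nonlinear Schr\"odinger equation written formally as
\begin{equation}\label{NLS}
\mathrm{i}\partial_t\Psi=\big(-\Delta+\nu|x|^{-1}+\alpha\delta_0\big)\Psi-|\Psi|^{p-2}\Psi,\qquad \nu<0,\quad \alpha\in\R,\quad p>2.
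\end{equation}
It models a self-interacting field attracted by a charged impurity, which also acts on the field through a force of zero range.

Ground states were studied in \cite{Dinh} for the Coulomb potential alone, and in \cite{ABCT,FGI} for the point interaction alone. The combined model is due to Boni and Gallone \cite{BG}, who proved the two theorems stated below.

Their proof has several stages. The energy is bounded from below by a modified Gagliardo--Nirenberg inequality, which rests on estimates of the Green's function in terms of the spectral parameter. The infimum is shown to lie strictly below that of the problem without point interaction, using the minimizers of \cite{Dinh} and the boundary condition satisfied by bound states. Compactness then comes from a Brezis--Lieb splitting, performed once for the energy and once for the action. Finally, the shape of ground states is deduced from that of action minimizers.

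The proof given here needs none of these stages, and it never uses the Euler--Lagrange equation. It rests on three observations.
\begin{itemize}
\item[(a)] H\"older's and Sobolev's inequalities already bound the states of given mass and negative energy (Lemma \ref{lem:bound}).
\item[(b)] For a large spectral parameter, all these states can be symmetrized \emph{at fixed mass} without raising the energy (Lemma \ref{lem:mass}). Existence is then a matter of radial compactness.
\item[(c)] Ground states and action minimizers share an elementary optimality property. It forces their shape, singularity included (Proposition \ref{prop:shape}).
\end{itemize}
The results we quote are the Sobolev and Strauss embeddings, the Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities, and textbook formulas for the Tricomi function.

Several ingredients come from earlier work. Rearranging only the regular part of a state, and the resulting inequality for $L^r$ norms, go back to Adami, Boni, Carlone and Tentarelli \cite{ABCT}. In \cite{ABCT,BG} this tool and its equality cases give the shape of action minimizers. Georgiev, Michelangeli and Scandone \cite{GMS} combine it with radial compactness to minimize a Weinstein quotient for the Hartree equation with $\nu=0$, and the existence argument of Section \ref{sec:action} follows their scheme. In dimension three, Pomponio and Watanabe \cite{PW} rearrange and then return to a Poho\v{z}aev constraint by a dilation. The comparison along rays in Lemma \ref{lem:mass} is related to the proof in \cite{DST,JL} that energy ground states minimize the action, but it applies before any minimizer is known to exist. To our knowledge, the new points are the symmetrization at fixed mass in (b), the direct proof of the singularity in (c), and the remark that (a) suffices for this model.

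\subsection*{Notation}
Functions are complex valued and integrals are over $\R^2$ unless otherwise indicated. We write $H^1=H^1(\R^2)$, $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, and $\langle f,g\rangle=\int\bar f g\,\ud x$. The parameters $\nu<0$ and $\alpha\in\R$ are fixed, and mostly omitted from the notation.

\subsection{Setting and main results}

For $\la>\nu^2$ put $a:=\frac12+\frac{\nu}{2\sqrt\la}\in(0,\frac12)$ and
\begin{equation*}
\G_\la(x):=\frac{\Gamma(a)}{2\pi}\,e^{-\sqrt\la|x|}\,U\big(a,1,2\sqrt\la|x|\big),\qquad
\theta_\la:=\frac{\psi(a)+2\gamma+\ln(2\sqrt\la)}{2\pi}.
\end{equation*}
Here $U$ is the Tricomi function, $\psi=\Gamma'/\Gamma$, and $\gamma$ is Euler's constant. The function $\G_\la$ is the Green's function, with pole at the origin, of $-\Delta+\nu|x|^{-1}+\la$. The quadratic form of this operator on $H^1$ is
\[
A_\la(\phi):=\|\nabla\phi\|_2^2+\nu\int\frac{|\phi|^2}{|x|}\,\ud x+\la\|\phi\|_2^2 .
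\]
As in \cite{BG}, the linear part of \eqref{NLS} is described by the space $\D:=H^1+\C\,\G_\la$ and by the form $Q$ given by
\begin{equation}\label{form}
Q_\la(u):=Q(u)+\la\|u\|_2^2=A_\la(\phi)+(\alpha+\theta_\la)|q|^2,\qquad u=\phi+q\G_\la,\quad \phi\in H^1,\ q\in\C.
\end{equation}
The space $\D$, the \emph{charge} $q$ and the value $Q(u)$ are the same for all $\la>\nu^2$. This is part of the setting, but we verify it in Appendix \ref{app} for completeness.

Since $\psi$ is increasing on $(0,\infty)$ and $\psi(0^+)=-\infty$, the map $\la\mapsto\theta_\la$ is an increasing bijection from $(\nu^2,\infty)$ onto $\R$. We denote by $\omega_\nu>\nu^2$ the solution of $\alpha+\theta_{\omega_\nu}=0$. By \eqref{bottom} below, $-\omega_\nu$ is the lowest eigenvalue of the linear problem.

\begin{definition}
The \emph{energy} of $u\in\D$ is $F(u):=\frac12Q(u)-\frac1p\|u\|_p^p$. For $\mu>0$ let
\[
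\D^\mu:=\{u\in\D:\|u\|_2^2=\mu\},\qquad \F(\mu):=\inf_{\D^\mu}F .
\]
A \emph{ground state at mass $\mu$} is an element of $\D^\mu$ attaining this infimum.
\end{definition}

\begin{definition}
The \emph{action} at frequency $\omega>\omega_\nu$ is $S^\omega(u):=F(u)+\frac\omega2\|u\|_2^2$. A \emph{minimizer of the action} is a minimum point of $S^\omega$ on the Nehari manifold
\[
N^\omega:=\{u\in\D\setminus\{0\}:Q_\omega(u)=\|u\|_p^p\}.
\]
\end{definition}

The following are the two main results of \cite{BG}, with the monotonicity and the singularity stated in a precise form.

\begin{theorem}\label{thm:mass}
Assume $\nu<0$, $\alpha\in\R$, $2<p<4$ and $\mu>0$. There is a ground state at mass $\mu$. After multiplication by a constant phase, any such ground state $u$ is positive, radial and strictly decreasing in $|x|$, and its charge $q$ satisfies
\begin{equation}\label{log}
\lim_{x\to0}\frac{u(x)}{\ln(1/|x|)}=\frac{q}{2\pi}>0 .
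\end{equation}
\end{theorem}

\begin{theorem}\label{thm:action}
Assume $\nu<0$, $\alpha\in\R$, $p>2$ and $\omega>\omega_\nu$. There is a minimizer of the action at frequency $\omega$. After multiplication by a constant phase, any such minimizer is positive, radial and strictly decreasing in $|x|$, and satisfies \eqref{log}.
\end{theorem}

Section \ref{sec:prel} contains the tools common to both theorems. Sections \ref{sec:action} and \ref{sec:mass} are independent of each other.

\section{Preliminaries}\label{sec:prel}

Throughout this section $p>2$ is arbitrary.

\subsection{Properties of the Green's function}

By \cite[13.2.5 and 13.1.6]{AS},
\begin{equation}\label{green}
\G_\la(x)=\frac1{2\pi}\int_0^\infty e^{-\sqrt\la\,|x|(1+2t)}\,\frac{t^{a-1}}{(1+t)^{a}}\,\ud t
=-\frac{f_\la(|x|)}{2\pi}\ln|x|-g_\la(|x|),
\end{equation}
where $f_\la$ and $g_\la$ are entire functions with $f_\la(0)=1$ and $g_\la(0)=\theta_\la$. The first expression shows that $\G_\la$ is positive, radial and strictly decreasing, and that it decays exponentially together with its gradient. The second one then gives $\G_\la\in L^r(\R^2)$ for $1\le r<\infty$.

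If $\phi\in H^1$ is radial, the Cauchy--Schwarz inequality gives $|\phi(\rho)-\phi(1)|\le\|\nabla\phi\|_2|\ln\rho|^{1/2}$. Hence
\begin{equation}\label{asympt}
\lim_{x\to0}\frac{\phi(x)+q\G_\la(x)}{\ln(1/|x|)}=\frac q{2\pi}\qquad\text{for radial }\phi\in H^1\text{ and }q\in\C .
\end{equation}
In particular $\G_\la\notin H^1$, so for each $\la$ the decomposition in \eqref{form} is unique.

\subsection{Embeddings and radial compactness}

In the plane $\operatorname{div}(x/|x|)=1/|x|$. Integration by parts gives the classical inequality
\[
\int\frac{|\phi|^2}{|x|}\,\ud x\le2\|\phi\|_2\|\nabla\phi\|_2\le\frac{\|\nabla\phi\|_2^2+\la\|\phi\|_2^2}{\sqrt\la}
\]
for $\phi\in C_c^\infty(\R^2)$, and by density for $\phi\in H^1$. Since $|\nu|<\sqrt\la$, the form $A_\la$ is equivalent to $\|\cdot\|_{H^1}^2$. Taking $\la=\omega_\nu$ in \eqref{form}, we obtain
\begin{equation}\label{bottom}
Q(u)\ge-\omega_\nu\|u\|_2^2\quad\text{for all }u\in\D,\qquad\text{with equality for }u=\G_{\omega_\nu}.
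\end{equation}
If $\la>\omega_\nu$, then $\alpha+\theta_\la>0$, so $Q_\la(\phi+q\G_\la)$ is equivalent to $\|\phi\|_{H^1}^2+|q|^2$. Since $\G_\la\in L^r(\R^2)$, the Sobolev embedding $H^1\subset L^r(\R^2)$ yields
\begin{equation}\label{sob}
\|u\|_r^2\le C_{r,\la}\,Q_\la(u)\qquad\text{for }u\in\D,\quad 2\le r<\infty,\quad\la>\omega_\nu .
\end{equation}

We also use Strauss' theorem \cite{Strauss}: the subspace of radial functions of $H^1$ is compactly embedded in $L^r(\R^2)$ for $2<r<\infty$.

\begin{lemma}\label{lem:compact}
Let $\la>\omega_\nu$, and let $u_n\in\D$ be radial with $\sup_nQ_\la(u_n)<\infty$. Then there is $u\in\D$ such that, along a subsequence,
\[
\|u\|_p=\lim_n\|u_n\|_p,\qquad \|u\|_2\le\liminf_n\|u_n\|_2,\qquad Q(u)\le\liminf_nQ(u_n).
\]
\end{lemma}

\begin{proof}
Write $u_n=\phi_n+q_n\G_\la$. The $\phi_n$ are radial and bounded in $H^1$, and the $q_n$ are bounded. Along a subsequence, $q_n\to q$, and $\phi_n\to\phi$ weakly in $H^1$ and strongly in $L^r(\R^2)$ for $2<r<\infty$. Thus $u_n\to u:=\phi+q\G_\la$ strongly in $L^p$ and weakly in $L^2$, which proves the first two claims.

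The function $|x|^{-1}$ is in $L^{3/2}$ of the unit disc and in $L^3$ of its complement, so
\[
\int\frac{|\phi_n-\phi|^2}{|x|}\,\ud x\le C\big(\|\phi_n-\phi\|_6^2+\|\phi_n-\phi\|_3^2\big)\to0 .
\]
Expanding $\|u_n\|_2^2$ in \eqref{form}, we find
\[
Q(u_n)=\|\nabla\phi_n\|_2^2+\nu\int\frac{|\phi_n|^2}{|x|}\,\ud x-2\la\re\langle\phi_n,q_n\G_\la\rangle+\big(\alpha+\theta_\la-\la\|\G_\la\|_2^2\big)|q_n|^2 .
\]
The first term is weakly lower semicontinuous, and the other three converge to the corresponding terms of $Q(u)$.
\end{proof}

\subsection{Rearrangement and optimal states}

Let $f$ be measurable and vanish at infinity, in the sense that $\{|f|>t\}$ has finite measure for all $t>0$. We write $f^*$ for the symmetric decreasing rearrangement of $|f|$. It has the same $L^r$ norms as $f$, and $(|f|^2)^*=(f^*)^2$. We need two classical facts \cite[Theorems 3.4 and 6.17, Lemma 7.17]{LL}.
\begin{itemize}
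\item[(HL)] If $f,g\ge0$ vanish at infinity, then $\int fg\,\ud x\le\int f^*g^*\,\ud x$. If moreover $f$ is radial and strictly decreasing, and the two integrals are finite and equal, then $g=g^*$ a.e.
\item[(PS)] If $\phi\in H^1$, then $\phi^*\in H^1$ and $\|\nabla\phi^*\|_2\le\|\nabla\phi\|_2$.
\end{itemize}

\begin{definition}\label{def:opt}
Let $\la>\omega_\nu$. For $u,v\in\D$ we write $v\succeq_\la u$ if
\[
Q_\la(v)\le Q_\la(u),\qquad\|v\|_2\ge\|u\|_2,\qquad\|v\|_p\ge\|u\|_p .
\]
We call $u\neq0$ \emph{$\la$-optimal} if $v\succeq_\la u$ implies $Q_\la(v)=Q_\la(u)$ and $\|v\|_p=\|u\|_p$.
\end{definition}

\begin{lemma}\label{lem:sharp}
Let $\la>\omega_\nu$ and $u=\phi+q\G_\la\in\D$. Then the radial function $u^\sharp:=\phi^*+|q|\G_\la$ satisfies $u^\sharp\succeq_\la u$.
\end{lemma}

\begin{proof}
By \eqref{form},
\begin{equation}\label{deficit}
Q_\la(u)-Q_\la(u^\sharp)=\Big(\|\nabla\phi\|_2^2-\|\nabla\phi^*\|_2^2\Big)+|\nu|\int\frac{(\phi^*)^2-|\phi|^2}{|x|}\,\ud x ,
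\end{equation}
and the two terms are nonnegative by (PS) and (HL). Next, let $r\in\{2,p\}$ and $h:=|u|^{r-1}$. Since $\G_\la^*=\G_\la$, (HL) and H\"older's inequality give
\[
\|u\|_r^r\le\int|\phi|\,h\,\ud x+|q|\int\G_\la h\,\ud x\le\int u^\sharp h^*\,\ud x\le\|u^\sharp\|_r\,\|u\|_r^{r-1}.\qedhere
\]
\end{proof}

The next proposition accounts for all the qualitative statements in both theorems.

\begin{proposition}\label{prop:shape}
Let $\la>\omega_\nu$ and let $u=\phi+q\G_\la$ be $\la$-optimal. After multiplication by a constant phase, $q>0$ and $\phi=\phi^*$. In particular, $u$ is positive, radial and strictly decreasing, and satisfies \eqref{log}.
\end{proposition}

\begin{proof}
\emph{Step 1: the charge is not zero.} Suppose $q=0$, so that $u^\sharp=\phi^*\ne0$. Define $c>0$ by $(\alpha+\theta_\la)c^2=A_\la(\phi^*)$, and rotate $\phi^*$ towards the Green's function:
\[
v_s:=(\cos s)\,\phi^*+(\sin s)\,c\,\G_\la .
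\]
By \eqref{form}, $Q_\la(v_s)$ does not depend on $s$. On the other hand,
\[
\frac{\ud}{\ud s}\|v_s\|_r^r\,\Big|_{s=0}=rc\int(\phi^*)^{r-1}\G_\la\,\ud x>0\qquad\text{for }r\in\{2,p\}.
\]
So for small $s>0$ we have $v_s\succeq_\la v_0=u^\sharp\succeq_\la u$ and $\|v_s\|_p>\|u\|_p$, which contradicts optimality. Hence $q\ne0$. A constant phase does not affect optimality, so we may assume $q>0$.

\emph{Step 2: the regular part equals its rearrangement.} By Lemma \ref{lem:sharp} and optimality, $Q_\la(u^\sharp)=Q_\la(u)$ and $\|u^\sharp\|_p=\|u\|_p$. The first identity makes both terms in \eqref{deficit} vanish. The equality case of (HL), with $f=|x|^{-1}$ and $g=|\phi|^2$, gives $|\phi|=\phi^*$. Therefore
\[
|u|=|\phi+q\G_\la|\le|\phi|+q\G_\la=u^\sharp\qquad\text{a.e.},
\]
and the second identity forces equality a.e. As $q\G_\la>0$, this means $\phi\ge0$, and so $\phi=\phi^*$.

The last assertion follows from the properties of $\G_\la$ and from \eqref{asympt}.
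\end{proof}

\section{Action minimizers: proof of Theorem \ref{thm:action}}\label{sec:action}

Here we apply the results of Section \ref{sec:prel} with $\la=\omega$.

\begin{proof}[Proof of Theorem \ref{thm:action}]
On $\D\setminus\{0\}$ consider the positive quotient $W(v):=Q_\omega(v)/\|v\|_p^2$. It is constant on each ray $\{tv:t>0\}$, and each ray meets $N^\omega$ exactly once. On $N^\omega$ we have
\[
S^\omega(v)=\frac{p-2}{2p}\,\|v\|_p^p=\frac{p-2}{2p}\,W(v)^{\frac p{p-2}} .
\]
Thus the minimizers of the action are exactly the minimizers of $W$ that lie on $N^\omega$.

By Lemma \ref{lem:sharp}, $W(v^\sharp)\le W(v)$. So $W$ has a minimizing sequence of radial functions $u_n$, which we normalize by $\|u_n\|_p=1$. Then $Q_\omega(u_n)\to\inf W$. Since $\omega>0$, Lemma \ref{lem:compact} provides $u\in\D$ with $\|u\|_p=1$ and $Q_\omega(u)\le\inf W$. Hence $u$ minimizes $W$, and a multiple of $u$ minimizes the action.

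Now let $u$ be any minimizer of the action, and let $v\succeq_\omega u$. If $Q_\omega(v)<Q_\omega(u)$ or $\|v\|_p>\|u\|_p$, then $W(v)<W(u)$, which is impossible. So $u$ is $\omega$-optimal, and Proposition \ref{prop:shape} applies.
\end{proof}

\section{Ground states of prescribed mass: proof of Theorem \ref{thm:mass}}\label{sec:mass}

Let $2<p<4$ and $\mu>0$, and consider the states of negative energy,
\[
\K:=\{u\in\D^\mu:F(u)<0\}.
\]
By \eqref{bottom}, $\K$ contains a multiple of $\G_{\omega_\nu}$. Hence $\F(\mu)=\inf_\K F<0$.

\begin{lemma}\label{lem:bound}
The number $M:=\sup_{u\in\K}\|u\|_p^p$ is finite, and $Q\le M$ on $\K$.
\end{lemma}

\begin{proof}
Let $u\in\K$. From $F(u)<0$ we get $Q(u)\le\|u\|_p^p$. Put $r:=\frac{2p}{4-p}\in(2,\infty)$, so that $\frac2p=\frac12+\frac1r$. By H\"older's inequality and by \eqref{sob} with $\la=\omega_\nu+1$,
\[
\|u\|_p^4\le\|u\|_2^2\,\|u\|_r^2\le C\mu\big(\|u\|_p^p+(\omega_\nu+1)\mu\big),
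\]
with $C$ independent of $u$. Since $p<4$, this bounds $\|u\|_p$.
\end{proof}

For the rest of the section we fix
\[
\la:=\omega_\nu+M/\mu>\omega_\nu .
\]
By \eqref{bottom}, this choice ensures that
\begin{equation}\label{large}
Q_\la(u)\ge(\la-\omega_\nu)\mu=M\ge\|u\|_p^p\qquad\text{for all }u\in\K .
\end{equation}
Passing from $u$ to $u^\sharp$ may increase the mass. The next lemma shows that, thanks to \eqref{large}, the excess can be scaled away.

\begin{lemma}\label{lem:mass}
Let $u\in\K$, $v\succeq_\la u$ and $t:=\|u\|_2/\|v\|_2\in(0,1]$. Then $tv\in\D^\mu$ and $F(tv)\le F(u)$. If equality holds, then $Q_\la(v)=Q_\la(u)$ and $\|v\|_p=\|u\|_p$.
\end{lemma}

\begin{proof}
Both $tv$ and $u$ have mass $\mu$, and
\begin{align*}
F(tv)+\frac{\la\mu}2&=\frac{t^2}2Q_\la(v)-\frac{t^p}p\|v\|_p^p\\
&\le\frac{t^2}2Q_\la(u)-\frac{t^p}p\|u\|_p^p\\
&\le\frac12Q_\la(u)-\frac1p\|u\|_p^p=F(u)+\frac{\la\mu}2 .
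\end{align*}
The first inequality follows from $v\succeq_\la u$, and it is strict unless $Q_\la(v)=Q_\la(u)$ and $\|v\|_p=\|u\|_p$. For the second, view the middle line as a function of $t$. Its derivative $t\big(Q_\la(u)-t^{p-2}\|u\|_p^p\big)$ is nonnegative on $[0,1]$ by \eqref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
\emph{Step 1: existence.} Take $u_n\in\K$ with $F(u_n)\to\F(\mu)$. By Lemmas \ref{lem:sharp} and \ref{lem:mass}, we may replace $u_n$ by $\sqrt\mu\,u_n^\sharp/\|u_n^\sharp\|_2$, and so assume that $u_n$ is radial. By Lemma \ref{lem:bound}, $Q_\la(u_n)\le M+\la\mu$. Lemma \ref{lem:compact} then gives $u\in\D$ with
\[
\|u\|_2^2\le\mu,\qquad F(u)\le\F(\mu)<0 .
\]
In particular $u\ne0$. With $\tau:=\sqrt\mu/\|u\|_2\ge1$ we have $\tau u\in\D^\mu$, and
\[
F(\tau u)\le\tau^2F(u)\le F(u)\le\F(\mu),
\]
because $\tau^p\ge\tau^2$ and $F(u)<0$. So $\tau u$ is a ground state at mass $\mu$.

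\emph{Step 2: qualitative properties.} Let $u$ be any ground state at mass $\mu$, so that $u\in\K$. For every $v\succeq_\la u$, the minimality of $u$ forces equality in Lemma \ref{lem:mass}. Hence $u$ is $\la$-optimal, and Proposition \ref{prop:shape} completes the proof.
\end{proof}

\appendix

\section{Independence of the form from the spectral parameter}\label{app}

We check that definition \eqref{form} is consistent. Let $\la,\kappa>\nu^2$, and put $w:=\G_\la-\G_\kappa$ and $L_\kappa:=-\Delta+\nu|x|^{-1}+\kappa$. The function $U(a,1,\cdot)$ solves Kummer's equation $zU''+(1-z)U'=aU$. Consequently, away from the origin,
\[
L_\kappa\G_\kappa=0,\qquad L_\kappa w=(\kappa-\la)\G_\la .
\]
By \eqref{green}, as $\rho=|x|\to0$,
\[
w\to\theta_\kappa-\theta_\la,\qquad\partial_\rho w=O(|\ln\rho|),\qquad2\pi\rho\,\partial_\rho\G_\kappa\to-1 .
\]
Together with the exponential decay, this gives $w\in H^1$. Since
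\[
u=\phi+q\G_\la=(\phi+qw)+q\G_\kappa ,
\]
neither $\D$ nor $q$ depends on the parameter.

Let $A_\kappa(\cdot,\cdot)$ be the sesquilinear form of $A_\kappa$. Integrating by parts on $\{|x|>\ep\}$ and letting $\ep\to0$, we get
\[
A_\kappa(\chi,w)=(\kappa-\la)\langle\chi,\G_\la\rangle
\]
for $\chi\in C_c^\infty(\R^2)$, and by density for $\chi\in H^1$. Green's second identity for $w$ and $\G_\kappa$ on the same sets gives
\[
(\kappa-\la)\langle\G_\kappa,\G_\la\rangle=\lim_{\ep\to0}2\pi\ep\,\big(\G_\kappa\,\partial_\rho w-w\,\partial_\rho\G_\kappa\big)\big|_{\rho=\ep}=\theta_\kappa-\theta_\la .
\]
Therefore
\begin{align*}
A_\kappa(\phi+qw)&=A_\la(\phi)+(\kappa-\la)\Big(\|\phi\|_2^2+2\re\langle\phi,q\G_\la\rangle+|q|^2\langle\G_\la-\G_\kappa,\G_\la\rangle\Big)\\
&=A_\la(\phi)+(\kappa-\la)\|u\|_2^2-(\theta_\kappa-\theta_\la)|q|^2 .
\end{align*}
This says exactly that \eqref{form} gives the same value of $Q(u)$ for $\kappa$ and for $\la$.

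\begin{thebibliography}{99}

\bibitem{AS}
{\sc M.~Abramowitz and I.~A. Stegun}, {\em Handbook of Mathematical Functions}, National Bureau of Standards Applied Mathematics Series 55, Washington, D.C., 1964.

\bibitem{ABCT}
{\sc R.~Adami, F.~Boni, R.~Carlone, and L.~Tentarelli}, {\em Ground states for the planar NLSE with a point defect as minimizers of the constrained energy}, Calc. Var. Partial Differential Equations, 61 (2022), art.~195.

\bibitem{BG}
{\sc F.~Boni and M.~Gallone}, {\em Two dimensional NLS ground states with attractive Coulomb potential and point interaction}, J. Differential Equations, 414 (2025), pp.~1--33. Our description of the proof refers to the April 2023 version, arXiv:2304.13629.

\bibitem{Dinh}
{\sc V.~D. Dinh}, {\em On nonlinear Schr\"odinger equations with attractive inverse-power potentials}, Topol. Methods Nonlinear Anal. (2021).

\bibitem{DST}
{\sc S.~Dovetta, E.~Serra, and P.~Tilli}, {\em Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann., 385 (2023), pp.~1545--1576.

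\bibitem{FGI}
{\sc N.~Fukaya, V.~Georgiev, and M.~Ikeda}, {\em On stability and instability of standing waves for 2d-nonlinear Schr\"odinger equations with point interaction}, J. Differential Equations, 321 (2022), pp.~258--295.

\bibitem{GMS}
{\sc V.~Georgiev, A.~Michelangeli, and R.~Scandone}, {\em Standing waves and global well-posedness for the 2d Hartree equation with a point interaction}, arXiv:2204.05053 (2022).

\bibitem{JL}
{\sc L.~Jeanjean and S.-S. Lu}, {\em On global minimizers for a mass constrained problem}, Calc. Var. Partial Differential Equations, 61 (2022).

\bibitem{LL}
{\sc E.~H. Lieb and M.~Loss}, {\em Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, Providence, 2001.

\bibitem{PW}
{\sc A.~Pomponio and T.~Watanabe}, {\em Ground state solutions of nonlinear Schr\"odinger equations with point interaction under the effect of general nonlinearities}, arXiv:2612.10876 (2026).

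\bibitem{Strauss}
{\sc W.~A. Strauss}, {\em Existence of solitary waves in higher dimensions}, Comm. Math. Phys., 55 (1977), pp.~149--162.

\end{thebibliography}

\end{document}
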